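\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Growth Estimates for Differentiable Semigroups]{Short Proofs of Growth Estimates for Immediately Differentiable Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Wakaiki's theorems that convert decay of the resolvent of a semigroup generator $A$ along the imaginary axis into bounds for $\|AT(t)\|$ as $t \downarrow 0$. We multiply an orbit by a weight that peaks at time $t$ and apply Fourier inversion to the product. The Banach space theorem then follows from one frequency cut-off, and the Hilbert space theorem from Plancherel's theorem. Both are obtained at full strength, and their monotonicity assumptions are not needed. We also give a short proof of the exact asymptotic formula for semigroups of quasi-multiplication type.
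\end{abstract}

\subjclass[2020]{Primary 47D06; Secondary 34G10, 26A12}
\keywords{$C_0$-semigroup, immediate differentiability, resolvent decay, positive increase, Post--Widder kernel}

\maketitle

\section{Introduction}

Consider a $C_0$-semigroup $(T(t))_{t \geq 0}$ on a Banach space $X$, and denote its generator by $A$. The semigroup is called \emph{immediately differentiable} if all its orbits are differentiable on $(0,\infty)$. The operators $AT(t)$, $t>0$, are then bounded, and the growth of their norms as $t \downarrow 0$ measures how far the semigroup is from being holomorphic. We are concerned with bounding this growth under the hypothesis that, for some $b \geq 0$,
\begin{equation}
\label{eq:decay}
i\eta \in \varrho(A) \quad \text{and} \quad
\|(i\eta-A)^{-1}\| \leq \frac{1}{M(|\eta|)}
\qquad \text{for all real $\eta$ with $|\eta| \geq b$.}
\end{equation}

Suppose first that $M(s)$ is a multiple of $s^{\alpha}$ for large $s$, where $0<\alpha\leq 1$. Crandall and Pazy \cite{CP} proved that $\|AT(t)\| = O(t^{1-2/\alpha})$, and the bound $O(t^{-1/\alpha-\varepsilon})$ for every $\varepsilon>0$ was obtained in \cite{EEE}. On Hilbert spaces one may take $\varepsilon=0$; see \cite[Theorem~2.3]{W1}.

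Wakaiki \cite{W2} treated functions $M$ of positive increase, the class used in \cite{RSS} to describe optimal rates of decay as $t\to\infty$. The main upper estimates, Theorems~3.1 and~5.1 of \cite{W2}, are the following. If $M(s)=o(s)$ and $M_{\log}(s) \coloneqq M(s)/\log(s/M(s))$ is eventually non-decreasing, then
\begin{equation}
\label{eq:Banach}
\|AT(t)\| = O\left(M_{\log}^{-1}\left(\frac{1}{ct}\right)\right)
\qquad \text{as $t \downarrow 0$}
\end{equation}
for some $c\in(0,1)$. If $X$ is a Hilbert space, then, without these two conditions,
\begin{equation}
\label{eq:Hilbert}
\|AT(t)\| = O\left(M^{-1}\left(\frac{1}{t}\right)\right)
\qquad \text{as $t \downarrow 0$}.
\end{equation}

The only earlier proofs we know in this generality are those in \cite{W2}, which use two different methods. For \eqref{eq:Banach}, following \cite{CS}, one integrates by parts repeatedly against a piecewise linear frequency cut-off and estimates the three resulting families of terms. For \eqref{eq:Hilbert}, following \cite{RSS}, one works with iterated convolutions of a truncated orbit and iterated primitives of a kernel. Both proofs also need a reduction to exponentially stable semigroups and a separate criterion for differentiability.

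Here we derive both estimates from one observation. For $n\geq 2$, the weight
\[
\tau \mapsto \left(\frac{\tau}{t}\, e^{1-\tau/t}\right)^{n}, \qquad \tau \geq 0,
\]
attains its maximum value $1$ at $\tau=t$. Multiplying the orbit $T(\tau)x$ by it therefore leaves the derivative at $t$ unchanged, and for small $t$ the product is bounded independently of $n$ and $t$. The Fourier transform of the product is a multiple of $(n/t+i\eta-A)^{-n-1}x$. Thus a high power of the resolvent is present before any frequencies are cut off, and no integration by parts is required. The weight also absorbs the exponential growth of the semigroup, and immediate differentiability follows from the estimates themselves. We use only Fourier inversion, Plancherel's theorem, and the Laplace transform formula for powers of the resolvent.

The individual ingredients are known. Up to normalization, the weight is the kernel of the Post--Widder formula \cite[Section~1.7]{ABHN}, and inversion formulas involving powers of the resolvent are standard \cite[Corollary~III.5.16]{EN}. The splitting into low and high frequencies, with a power $n$ of logarithmic size, comes from \cite{CS,W2}. We treat the low frequencies as in the usual proof of Bernstein's inequality. The use of Plancherel's theorem for a semigroup and its adjoint on a line $\re z \asymp 1/t$ goes back to \cite{G,SF}. It also appears in \cite[Section~2]{W1}, as does the transfer of resolvent decay to the right half-plane. Our contribution is to apply these tools to the weighted orbit.

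Section~\ref{sec:prelim} contains the definitions and the lemma on weighted orbits. We prove \eqref{eq:Banach} in Section~\ref{sec:Banach} and \eqref{eq:Hilbert} in Section~\ref{sec:Hilbert}. Section~\ref{sec:mult} is independent of these proofs and shortens the proof of the exact asymptotic formula \cite[Theorem~7.1]{W2}. We do not revisit the converse results in \cite[Sections~4 and~6]{W2}, and no result of \cite{W1,W2} is used below.

\subsection*{Notation}
All spaces are complex, and $\mathbb{R}_+ \coloneqq [0,\infty)$. The domain, spectrum and resolvent set of $A$ are $D(A)$, $\sigma(A)$ and $\varrho(A)$, and $R(z,A)\coloneqq (z-A)^{-1}$. The pairing of $x\in X$ with $y \in X^*$ is written $\langle x,y\rangle$. On a Hilbert space we take $y\in X$ and use the inner product. The Fourier transform is normalized by $\mathcal{F}f(\eta) \coloneqq \int_{\mathbb{R}} e^{-i\eta\tau} f(\tau)\,d\tau$.

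\section{Preliminaries}
\label{sec:prelim}

This section fixes the terminology and proves the one lemma on which Sections~\ref{sec:Banach} and~\ref{sec:Hilbert} rest.

\subsection{Left-inverses}
Let $N\colon [s_1,\infty)\to(0,\infty)$ be continuous, with $N(s)\to\infty$ as $s\to\infty$. Its \emph{left-inverse} is $N^{-1}(v)\coloneqq\inf\{s\geq s_1 : N(s)\geq v\}$, $v\geq N(s_1)$. Whether or not $N$ is monotone, continuity gives
\begin{equation}
\label{eq:inverse}
N(N^{-1}(v)) = v, \qquad \text{and} \qquad N^{-1}(v)\to\infty \quad\text{as $v\to\infty$.}
\end{equation}

\subsection{Functions of positive increase}
A continuous function $M\colon\mathbb{R}_+\to(0,\infty)$ has \emph{positive increase} if there are $\alpha,s_0>0$ and $c_0\in(0,1]$ such that
\begin{equation}
\label{eq:PI}
M(s) \geq c_0 \left(\frac{s}{r}\right)^{\alpha} M(r)
\qquad\text{whenever $s\geq r\geq s_0$.}
\end{equation}
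In particular, $M(s)$ is eventually bounded below by a positive multiple of $s^\alpha$.

\subsection{Immediate differentiability and weighted orbits}
\label{sec:orbits}
Let $A$ generate a $C_0$-semigroup $(T(t))_{t\geq0}$ on a Banach space $X$. Suppose that, for each sufficiently small $t>0$, there is a constant $C_t$ with
\begin{equation}
\label{eq:goal}
|\langle AT(t)x,y\rangle| \leq C_t
\qquad\text{for all unit vectors $x\in D(A)$, $y\in X^*$.}
\end{equation}
Since $A$ is closed and densely defined, it follows that $T(t)X\subset D(A)$ and $\|AT(t)\|\leq C_t$. Every orbit $T(\tau)x=T(\tau-t)T(t)x$ is then differentiable for $\tau>t$, so the semigroup is immediately differentiable. Hence it will suffice to prove estimates of the form \eqref{eq:goal}.

Fix $K\geq1$ and $\omega>0$ such that $\|T(\tau)\|\leq Ke^{\omega\tau}$ for all $\tau\geq0$. We recall from \cite[Corollary~II.1.11]{EN} that
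\begin{equation}
\label{eq:Laplace}
\int_0^\infty \tau^n e^{-z\tau}T(\tau)x\,d\tau = n!\,R(z,A)^{n+1}x
\end{equation}
for $x\in X$, $\re z>\omega$ and $n=0,1,2,\dots$.

\begin{lemma}
\label{lem:orbit}
Let $0<t\leq1/\omega$, let $n\geq2$ be an integer, and put $a\coloneqq n/t$. Given unit vectors $x\in D(A)$ and $y\in X^*$, define
\[
f(\tau)\coloneqq \left(\frac{\tau}{t}\,e^{1-\tau/t}\right)^n\langle T(\tau)x,y\rangle
\quad\text{for $\tau\geq0$},
\qquad f(\tau)\coloneqq0\quad\text{for $\tau<0$}.
\]
\begin{enumerate}[label={\rm\alph*)}, leftmargin=2em]
\item The function $f$ is continuous and integrable, $\|f\|_{L^\infty}\leq4K$, and
\begin{equation}
\label{eq:transform}
|\mathcal{F}f(\eta)|\leq (ea)^n\,|\langle R(a+i\eta,A)^{n+1}x,y\rangle|,
\qquad \eta\in\mathbb{R}.
\end{equation}
\item If $\eta\mapsto\eta\,\mathcal{F}f(\eta)$ is integrable, then
\begin{equation}
\label{eq:inversion}
\langle AT(t)x,y\rangle=\frac{1}{2\pi}\int_{\mathbb{R}} i\eta\,e^{i\eta t}\mathcal{F}f(\eta)\,d\eta.
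\end{equation}
\item We have $\|R(a+i\eta,A)\|\leq 2K/a$ for all $\eta\in\mathbb{R}$. If \eqref{eq:decay} and \eqref{eq:PI} hold, then, with $L\coloneqq3K/c_0$,
\begin{equation}
\label{eq:line}
\|R(a+i\eta,A)\|\leq\frac{L}{M(r)}\left(\frac{r}{|\eta|}\right)^{\alpha}
\qquad\text{whenever $|\eta|\geq r\geq\max\{b,s_0\}$.}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $a\geq2\omega$, so that $a-\omega\geq a/2$.

a) Continuity is clear. Let $u=\tau/t\geq0$. Since $ue^{1-u}\leq1$, $n\geq2$ and $\omega t\leq1$,
\[
|f(\tau)|\leq K(ue^{1-u})^2e^{u}=Ku^2e^{2-u}\leq4K.
\]
This also shows that $f$ is integrable. By \eqref{eq:Laplace},
\[
\mathcal{F}f(\eta)=n!\,(e/t)^n\langle R(a+i\eta,A)^{n+1}x,y\rangle,
\]
and $n!\leq n^n$ gives \eqref{eq:transform}.

b) At $\tau=t$ the weight has value $1$ and derivative $0$, so $f'(t)=\langle AT(t)x,y\rangle$. Since $\mathcal{F}f$ is bounded, the hypothesis makes it integrable, and the Fourier inversion formula for $f$ may be differentiated under the integral sign.

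c) By \eqref{eq:Laplace}, $\|R(a+i\eta,A)\|\leq K/(a-\omega)\leq2K/a$. For $|\eta|\geq b$, the resolvent identity
\[
R(a+i\eta,A)=\bigl(I-aR(a+i\eta,A)\bigr)R(i\eta,A)
\]
therefore gives $\|R(a+i\eta,A)\|\leq3K/M(|\eta|)$. Now apply \eqref{eq:PI} with $s=|\eta|$.
\end{proof}

\section{Growth of Banach space semigroups}
\label{sec:Banach}

Let $M\colon\mathbb{R}_+\to(0,\infty)$ be a continuous function of positive increase with $M(s)=o(s)$ as $s\to\infty$. Choose any $s_1>0$ such that $M(s)<s$ for $s\geq s_1$, and put
\[
M_{\log}(s)\coloneqq\frac{M(s)}{\log(s/M(s))},\qquad s\geq s_1.
\]
This function is continuous, and it tends to infinity because $M$ grows at least like a power. So \eqref{eq:inverse} applies to it. The following theorem is \cite[Theorem~3.1]{W2} without the assumptions that $M$ and $M_{\log}$ are non-decreasing.

\begin{theorem}
\label{thm:Banach}
Let $A$ generate a $C_0$-semigroup $(T(t))_{t\geq0}$ on a Banach space $X$. Suppose that \eqref{eq:decay} holds for some $b\geq0$ and some continuous function $M\colon\mathbb{R}_+\to(0,\infty)$ of positive increase with $M(s)=o(s)$ as $s\to\infty$. Then $(T(t))_{t\geq0}$ is immediately differentiable and, for some $c\in(0,1)$,
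\[
\|AT(t)\|=O\left(M_{\log}^{-1}\left(\frac{1}{ct}\right)\right)\qquad\text{as $t\downarrow0$}.
\]
\end{theorem}

\begin{proof}
Let $L=3K/c_0$ and $c\coloneqq1/(2e^2L)$. For small $t>0$, put
\[
r\coloneqq M_{\log}^{-1}\left(\frac{1}{ct}\right),\qquad
\theta\coloneqq\log\frac{r}{M(r)},\qquad
n\coloneqq\lceil\theta\rceil.
\]
By \eqref{eq:inverse}, we have $\theta=ctM(r)$, and $r\to\infty$ as $t\downarrow0$. Since $M(r)=o(r)$, also $\theta\to\infty$. We may therefore assume that $t\leq1/\omega$, $r\geq\max\{b,s_0\}$ and $\theta\geq\max\{2,3/\alpha\}$.

Let $a$, $x$, $y$ and $f$ be as in Lemma~\ref{lem:orbit}. Then $a\leq2\theta/t=2cM(r)$, that is, $eaL/M(r)\leq1/e$. Moreover, $e^{-n}\leq e^{-\theta}=M(r)/r$ and $\alpha(n+1)\geq3$. Hence \eqref{eq:transform} and \eqref{eq:line} give
\begin{equation}
\label{eq:tail}
|\mathcal{F}f(\eta)|
\leq\left(\frac{eaL}{M(r)}\right)^{n}\frac{L}{M(r)}\left(\frac{r}{|\eta|}\right)^{\alpha(n+1)}
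\leq\frac{Lr^2}{|\eta|^3}
\qquad\text{for $|\eta|\geq r$.}
\end{equation}
In particular, \eqref{eq:inversion} holds.

Fix, independently of $t$, a Schwartz function $\phi$ such that $\psi\coloneqq\mathcal{F}\phi$ takes values in $[0,1]$ and equals $1$ on $[-1,1]$. The function $k_r(\tau)\coloneqq r^2\phi'(r\tau)$ has Fourier transform $i\eta\,\psi(\eta/r)$ and $L^1$-norm $r\|\phi'\|_{L^1}$. Inserting $1=\psi(\eta/r)+(1-\psi(\eta/r))$ into \eqref{eq:inversion}, we obtain
\begin{align*}
|\langle AT(t)x,y\rangle|
&\leq|(k_r*f)(t)|+\frac{1}{2\pi}\int_{|\eta|\geq r}|\eta\,\mathcal{F}f(\eta)|\,d\eta\\
&\leq\left(4K\|\phi'\|_{L^1}+\frac{L}{\pi}\right)r,
\end{align*}
by $\|f\|_{L^\infty}\leq4K$ and \eqref{eq:tail}. This is an estimate of the form \eqref{eq:goal} with $C_t=O(r)$, and both assertions follow.
\end{proof}

\section{Growth of Hilbert space semigroups}
\label{sec:Hilbert}

On a Hilbert space, the integral in \eqref{eq:inversion} can be estimated directly, with a fixed $n$ and no cut-off. We use Plancherel's theorem in the form $\|\mathcal{F}g\|_{L^2}^2=2\pi\|g\|_{L^2}^2$ for Hilbert space valued functions $g\in L^1\cap L^2$; see \cite[Theorem~1.8.2]{ABHN}. The following theorem is \cite[Theorem~5.1]{W2} without the assumption that $M$ is non-decreasing.

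\begin{theorem}
\label{thm:Hilbert}
Let $A$ generate a $C_0$-semigroup $(T(t))_{t\geq0}$ on a Hilbert space $X$. Suppose that \eqref{eq:decay} holds for some $b\geq0$ and some continuous function $M\colon\mathbb{R}_+\to(0,\infty)$ of positive increase. Then $(T(t))_{t\geq0}$ is immediately differentiable and
\[
\|AT(t)\|=O\left(M^{-1}\left(\frac{1}{t}\right)\right)\qquad\text{as $t\downarrow0$}.
\]
\end{theorem}

\begin{proof}
Put $n\coloneqq1+\lceil1/\alpha\rceil$ and $r\coloneqq M^{-1}(1/t)$. By \eqref{eq:inverse}, $M(r)=1/t$, and we may take $t$ so small that $t\leq1/\omega$ and $r\geq\max\{b,s_0\}$. Let $a$, $L$, $x$, $y$ and $f$ be as in Lemma~\ref{lem:orbit}, and write $R_\eta\coloneqq R(a+i\eta,A)$.

By part c) of the lemma, $\|R_\eta\|\leq2K/a\leq Lt$ for $|\eta|\leq r$, and $\|R_\eta\|\leq Lt\,(r/|\eta|)^\alpha$ for $|\eta|\geq r$. Since $\alpha(n-1)\geq1$, in both cases $|\eta|\,\|R_\eta\|^{n-1}\leq(Lt)^{n-1}r$. Hence \eqref{eq:transform} gives
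\[
|\eta\,\mathcal{F}f(\eta)|
\leq(ea)^n|\eta|\,|\langle R_\eta^{n-1}R_\eta x,R_\eta^*y\rangle|
\leq(ea)^n(Lt)^{n-1}r\,\|R_\eta x\|\,\|R_\eta^*y\|.
\]
By \eqref{eq:Laplace} and Plancherel's theorem,
\[
\frac{1}{2\pi}\int_{\mathbb{R}}\|R_\eta x\|^2\,d\eta
=\int_0^\infty e^{-2a\tau}\|T(\tau)x\|^2\,d\tau
\leq\frac{K^2}{2(a-\omega)}\leq\frac{K^2}{a}.
\]
The adjoint semigroup gives the same bound with $R_\eta^*y$ in place of $R_\eta x$. By the Cauchy--Schwarz inequality, $\eta\,\mathcal{F}f(\eta)$ is integrable, and \eqref{eq:inversion} yields
\[
|\langle AT(t)x,y\rangle|\leq(ea)^n(Lt)^{n-1}r\,\frac{K^2}{a}=eK^2(enL)^{n-1}\,r.
\]
As $n$ does not depend on $t$, this is \eqref{eq:goal} with $C_t=O(r)$.
\end{proof}

\section{Growth of quasi-multiplication semigroups}
\label{sec:mult}

Following \cite{W2}, we call an immediately differentiable $C_0$-semigroup with generator $A$ a semigroup of \emph{quasi-multiplication type} if
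\begin{equation}
\label{eq:qm}
\|AT(t)\|=\sup_{z\in\sigma(A)}|z|e^{t\re z}
\qquad\text{and}\qquad
\|R(i\eta,A)\|=\frac{1}{\dist(i\eta,\sigma(A))}
\end{equation}
for all $t>0$ and all real $\eta$ with $i\eta\in\varrho(A)$. The next result is \cite[Theorem~7.1]{W2}, an analogue of \cite[Theorem~4.4]{RSS}. The function $G$ in our proof also occurs in \cite{W2}, where it is bounded above by $M_{\inf}^{-1}(1/t)$. The proof becomes short once one notices that this bound is an equality for small $t$.

\begin{theorem}
\label{thm:mult}
Let $A$ generate a semigroup $(T(t))_{t\geq0}$ of quasi-multiplication type on a Banach space, and let $b>0$ be such that $\sigma(A)\cap i\mathbb{R}\subset(-ib,ib)$. For $s\geq b$, put
\[
M(s)\coloneqq\frac{1}{\sup_{|\eta|\geq s}\|R(i\eta,A)\|},
\qquad
M_{\inf}(s)\coloneqq\inf_{\lambda>1}\frac{M(\lambda s)}{\log\lambda},
\]
and suppose that $M(s)=o(s)$ as $s\to\infty$. Then:
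\begin{enumerate}[label={\rm\alph*)}, leftmargin=2em]
\item $M_{\inf}$ is a non-decreasing continuous function from $[b,\infty)$ to $(0,\infty)$, and it tends to infinity.
\item $\|AT(t)\|/M_{\inf}^{-1}(1/t)\to1$ as $t\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:qm}, $M(s)$ is the distance from $\sigma(A)$ to $\{i\eta:|\eta|\geq s\}$. Thus $M$ is non-decreasing. Also $M(b)>0$, because $\|AT(1)\|<\infty$ forces $\{z\in\sigma(A):\re z\geq-1\}$ to be compact. We compare both quantities in b) with
\[
G(t)\coloneqq\sup_{s\geq b}se^{-tM(s)},\qquad t>0.
\]

Step 1. We show that $G$ is finite and that $\|AT(t)\|/G(t)\to1$ as $t\downarrow0$. Let $\varepsilon\in(0,1)$, and choose $s_\varepsilon\geq b$ with $M(s)<\varepsilon s$ for $s\geq s_\varepsilon$. For such $s$ and any $m\in(M(s),\varepsilon s)$, there are $z\in\sigma(A)$ and a real $\eta$ with $|\eta|\geq s$ and $|z-i\eta|<m$. Then $|z|\geq(1-\varepsilon)s$ and $\re z\geq-m$, so $\|AT(t)\|\geq(1-\varepsilon)se^{-tm}$. Letting $m\downarrow M(s)$, we find that
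\begin{equation}
\label{eq:G1}
G(t)\leq s_\varepsilon+\frac{\|AT(t)\|}{1-\varepsilon}<\infty,\qquad t>0.
\end{equation}

Conversely, let $z=u+iv\in\sigma(A)$ and $0<t\leq1$. If $u\geq0$, then $|z|e^{tu}\leq\|AT(1)\|$. If $u<0$, then $|u|e^{tu}\leq1/t$, and $|v|e^{tu}\leq b+G(t)$ because $|v|\geq b$ implies $M(|v|)\leq|u|$. Therefore
\begin{equation}
\label{eq:G2}
\|AT(t)\|\leq G(t)+b+\frac1t+\|AT(1)\|,\qquad 0<t\leq 1.
\end{equation}
For each $k>0$, the choice $s=k/t$ gives $tG(t)\geq ke^{-tM(k/t)}$ for small $t$, and the right-hand side tends to $k$ as $t\downarrow0$. Hence $tG(t)\to\infty$, and the claim follows from \eqref{eq:G1} and \eqref{eq:G2}.

Step 2. Let $r\geq b$ and $t>0$. Since $se^{-tM(s)}\leq r$ holds automatically for $s\leq r$,
\begin{equation}
\label{eq:dual}
G(t)\leq r
\iff \log(s/r)\leq tM(s)\ \text{ for all $s>r$}
\iff M_{\inf}(r)\geq\frac1t.
\end{equation}
As $G$ is finite, $M_{\inf}(r)\to\infty$ as $r\to\infty$. Next,
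\[
\frac{1}{M_{\inf}(r)}=\sup_{s\geq b}\frac{\max\{\log s-\log r,\,0\}}{M(s)}
\]
is a supremum of non-increasing functions of $\log r$ with common Lipschitz constant $1/M(b)$. It is positive, and it is finite for large $r$. So it is finite, non-increasing and continuous on $[b,\infty)$, which proves a).

Finally, \eqref{eq:dual} gives $M_{\inf}^{-1}(1/t)=\max\{b,G(t)\}=G(t)$ for all small $t$, and b) follows from Step~1.
\end{proof}

\end{document}
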